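# The largest truncated tetrahedron with edge lengths bounded below

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\ell>0$ we determine all hyperbolic truncated tetrahedra of maximal volume among those whose internal edges have length at least $\ell$. Frigerio and Moraschini proved that the regular tetrahedron is the unique maximizer for $\ell\le 0.596\ldots$, and conjectured this for all $\ell$. We show that it is the unique maximizer exactly when $\ell<\ell_*$, where $\ell_*\in(3,3.1)$ is given by two explicit equations. For $\ell>\ell_*$ the conjecture fails, and the unique maximizer is an explicit non-regular tetrahedron with threefold symmetry.

## 1. Introduction

A *truncated tetrahedron* is a compact polyhedron in $\mathbb H^3$ with the combinatorics of a tetrahedron whose four vertices have been cut off, such that the four triangles meet the four hexagons at right angles. Throughout, "edge" means one of the six *internal* edges, where two hexagons meet. Let $\mathcal T_\ell$ be the set of truncated tetrahedra whose edges all have length at least $\ell$. Let $\Delta_\ell$ be the regular one with edge length $\ell$, and put
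$$V_\ell=\sup\{\operatorname{vol}\Delta:\Delta\in\mathcal T_\ell\}.$$

**Previous results.** Ushijima [U] showed that truncated tetrahedra have volume at most $3.663\ldots$, the volume of the regular ideal octahedron. Frigerio and Moraschini [FM1, Theorem 1] proved that $\Delta_\ell$ is the unique maximizer of volume in $\mathcal T_\ell$ when
$$\ell\le \ell_0=\operatorname{arccosh}\frac{3+\sqrt3}{4}=0.596\ldots$$
They conjectured the same for every $\ell>0$ [FM1, Conjecture 3]. In [FM2] they used $V_\ell$ to bound the ideal simplicial volume of hyperbolic manifolds with geodesic boundary. To my knowledge, $V_\ell$ has not been determined for any $\ell>\ell_0$.

**The new result.** We solve the problem for all $\ell$. The *pyramid* $\Pi(\ell,m)$ is the truncated tetrahedron in which the three edges at one vertex have length $\ell$ and the other three have length $m$. Thus $\Pi(\ell,\ell)=\Delta_\ell$. Its volume $F(\ell,m)$ is given in closed form in Lemma 5.1. Consider the equation
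$$g_\ell(m):=\frac{m\left((\cosh m+1)^2+3\sinh^2\ell\right)}{(2\cosh m-1)\sinh m}=\ell\tanh\ell. \tag{1}$$

**Theorem A.** *There is exactly one pair $(\ell,m)$ with $0<\ell<m$ that satisfies both (1) and $F(\ell,m)=F(\ell,\ell)$. Its first coordinate $\ell_*$ satisfies $3<\ell_*<3.1$. For $\ell\ge\ell_*$, equation (1) has exactly two solutions $m>\ell$; let $\mu(\ell)$ be the larger one.*

*For every $\ell>0$ the volume attains its maximum on $\mathcal T_\ell$. Up to isometry, the maximizers are exactly:*

1. *$\Delta_\ell$, if $\ell<\ell_*$;*
2. *$\Delta_\ell$ and $\Pi(\ell,\mu(\ell))$, if $\ell=\ell_*$;*
3. *$\Pi(\ell,\mu(\ell))$, if $\ell>\ell_*$.*

*As $\ell\to\infty$, we have $\mu(\ell)-2\ell\to0$, and $V_\ell$ tends to the constant $v_\infty\approx1.333$ defined in (15). In contrast, $\operatorname{vol}\Delta_\ell\to v_3\approx1.015$, the volume of the regular ideal tetrahedron.*

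Numerically, $\ell_*\approx3.04$. So the theorem of [FM1] extends to a range about five times as long, and no further. Numerical values of volumes are used in the proof only to place $\ell_*$ between $3$ and $3.1$.

Section 3 shows that a maximizer exists. Section 4, the main step, shows that every local maximizer is a pyramid. Sections 5 and 6 optimize over pyramids. Section 7 gives an application to ideal simplicial volume and disproves the other two conjectures of [FM1].

## 2. Preliminaries

Label the truncated vertices $0,1,2,3$, and let $\mathcal T$ be the space of labelled truncated tetrahedra up to isometry. Write $\ell_{ij}$ and $\theta_{ij}$ for the length and the dihedral angle of the edge $ij$, and $V$ for the volume. Put
$$c_{ij}=\cosh\ell_{ij},\quad s_{ij}=\sinh \ell_{ij},\quad c=\cosh\ell,\quad s=\sinh\ell,\quad \tau_i=\pi-\sum_{j\ne i}\theta_{ij}.$$
Unless stated otherwise, $\{i,j,k,l\}=\{0,1,2,3\}$. For a symmetric matrix $X$ with positive diagonal, let $\mathcal N(X)$ be the matrix with entries $X_{ij}/\sqrt{X_{ii}X_{jj}}$.

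We use the following standard facts.

**(F1)** The angles identify $\mathcal T$ with the open convex polytope $\mathcal O=\{\theta_{ij}>0,\ \tau_i>0\}\subset\mathbb R^6$. The lengths give a diffeomorphism from $\mathcal T$ onto an open subset of $\mathbb R^6$. See [BB] and [FM1, §1].

**(F2)** Let $G$ be the symmetric matrix with $G_{ii}=1$ and $G_{ij}=-c_{ij}$. Positive numbers $\ell_{ij}$ are the edge lengths of a truncated tetrahedron if and only if $G$ has signature $(3,1)$. In that case, the matrix $A$ with $A_{kk}=1$ and $A_{kl}=-\cos\theta_{ij}$ satisfies
$$A=\mathcal N(G^{-1}),\qquad G=\mathcal N(A^{-1}).$$
Here $G$ is the Gram matrix of the four hyperideal vertices in Minkowski space, and the normals to the hexagons are proportional to the dual basis. See [BB, U].

**(F3)** The Schläfli formula $dV=-\frac12\sum_{i<j}\ell_{ij}\,d\theta_{ij}$ holds. The function $V$ is strictly concave on $\mathcal O$ [S] and extends continuously to $\overline{\mathcal O}$ [R2]. Its value at $(\pi/3,\dots,\pi/3)$ is $v_3=3\Lambda(\pi/3)=2\Lambda(\pi/6)$, where $\Lambda(t)=-\int_0^t\log|2\sin u|\,du$.

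The angle $\theta$ of $\Delta_\ell$ satisfies $\cos\theta=c/(2c-1)$. Hence
$$\frac{d}{d\ell}\operatorname{vol}\Delta_\ell=-\frac{3\ell}{2c-1}\sqrt{\frac{c+1}{3c-1}}<-\frac{\sqrt3\,\ell}{2c}, \tag{2}$$
and $\operatorname{vol}\Delta_\ell$ decreases strictly to $v_3$.

The matrix $A$ is defined on all of $\overline{\mathcal O}$. Let $\delta=-\det A$, and let $-D_i$ be the minor of $A$ obtained by deleting row and column $i$. Expanding this minor gives
$$D_i=\sum_{j\ne i}\cos^2\theta_{ij}+2\prod_{j\neq i}\cos\theta_{ij}-1=4\sin\frac{\tau_i}2\prod_{j\ne i}\sin\Big(\theta_{ij}+\frac{\tau_i}2\Big).$$
So on $\overline{\mathcal O}$ we have $0\le D_i\le2\tau_i$, and $D_i=0$ if and only if $\tau_i=0$.

If $\delta\neq0$, Jacobi's identity for complementary minors gives
$$D_i=\delta\,(A^{-1})_{ii},\qquad \sin^2\theta_{ij}=\delta\left((A^{-1})_{ij}^2-(A^{-1})_{ii}(A^{-1})_{jj}\right). \tag{3}$$
On $\mathcal O$ we have $\delta>0$, and (3) and (F2) give
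$$D_iD_j\,s_{ij}^2=\delta\sin^2\theta_{ij}. \tag{4}$$

## 3. Existence of a maximizer

**Proposition 3.1.** *For every $\ell>0$, the volume attains its maximum on $\mathcal T_\ell$.*

The set $\mathcal T_\ell$ is not compact. As in Rivin's variational method [R1], we exclude boundary points by finding an inward path along which the volume has infinite derivative. The path must also respect the length constraints.

*Proof.* Let $\theta^*$ maximize $V$ on the closure of $\mathcal T_\ell$ in $\overline{\mathcal O}$. Evaluate $A,\delta,D_i,\tau_i$ at $\theta^*$, and let $I=\{i:\tau_i=0\}$. By (4) and continuity,
$$s^2D_iD_j\le\delta\sin^2\theta^*_{ij}. \tag{5}$$

If all the $\tau_i$ vanished, the average of $\theta^*$ over all relabellings would be $(\pi/3,\dots,\pi/3)$. Concavity would then give $V(\theta^*)\le v_3<\operatorname{vol}\Delta_\ell$, which is impossible. So $D_p>0$ for some $p$.

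Suppose $\delta=0$. Then $A$ has rank $3$, and (5) gives $D_j=0$ for $j\ne p$. The adjugate of $A$ is symmetric of rank one and has only one nonzero diagonal entry. Its only nonzero entry is therefore in position $(p,p)$. Now $A\operatorname{adj}A=0$ gives $A_{pp}=0$, which is false. Hence $\delta>0$, and $A$ has signature $(3,1)$.

If $I=\emptyset$, then (5) shows that no angle vanishes. So $\theta^*\in\mathcal O$, and hence $\theta^*\in\mathcal T_\ell$. It remains to rule out $I\ne\emptyset$.

Assume $I\neq\emptyset$ and let $\Gamma=A^{-1}$. Then $\Gamma_{ii}\ge0$, with equality exactly for $i\in I$. By continuity,
$$-\Gamma_{ij}\ge c\sqrt{\Gamma_{ii}\Gamma_{jj}}\qquad(i\ne j). \tag{6}$$
Let $J$ be the set of edges $ij$ with $\Gamma_{ij}=0$. Each such edge has an endpoint in $I$. Put $\nu=3$ if $J\ne\emptyset$, and $\nu=1$ otherwise. Define
$$\Gamma_{ij}(t)=\Gamma_{ij}-t\quad(i\ne j),\qquad \Gamma_{ii}(t)=t^\nu\quad(i\in I),\qquad \Gamma_{ii}(t)=\Gamma_{ii}\quad(i\notin I).$$

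For small $t>0$, the matrix $\Gamma(t)$ has signature $(3,1)$ and positive diagonal. It also satisfies (6). This is clear when $i,j\notin I$. Otherwise the right side is $O(t^{\nu/2})$, while the left side is at least $t$, and is bounded away from $0$ if $\nu=1$.

By (F2), $\mathcal N(\Gamma(t))$ is the matrix $G$ of a tetrahedron $\Delta(t)\in\mathcal T_\ell$. Its angle matrix $A(t)=\mathcal N(\Gamma(t)^{-1})$ is analytic at $t=0$, with $A(0)=A$. In particular its angles tend to $\theta^*$.

By (3), up to analytic factors that are positive at $t=0$, the functions $D_i(t)$ and $\sin^2\theta_{ij}(t)$ equal
$$\Gamma_{ii}(t)\qquad\text{and}\qquad \Gamma_{ij}(t)^2-\Gamma_{ii}(t)\Gamma_{jj}(t).$$
For $ij\notin J$, the second expression is positive at $t=0$, by (6) and $c>1$. For $ij\in J$ it is $t^2(1+O(t))$. Hence every $\theta_{ij}(t)$ is analytic on some interval $[0,\varepsilon)$.

No $\theta^*_{ij}$ equals $\pi$, since the four adjacent angles would then vanish and rows $k,l$ of $A$ would coincide. So for $ij\in J$ we have $\theta_{ij}(0)=0$ and $\theta_{ij}'(0)>0$. For $i\in I$ we have $\tau_i'(0)\ge0$. This last inequality is strict if $J=\emptyset$, because then $D_i$ vanishes to exactly first order and $D_i\le2\tau_i$.

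Since $\ell_{ij}(t)\ge\ell$, formula (4) gives
$$\ell_{ij}=\log s_{ij}+O(1)=\log\sin\theta_{ij}-\tfrac12\log D_i-\tfrac12\log D_j+O(1).$$
The Schläfli formula now yields
$$\frac{d}{dt}V(\Delta(t))=\Big(\frac12\sum_{ij\in J}\theta'_{ij}(0)+\frac\nu4\sum_{i\in I}\tau_i'(0)\Big)\log\frac1t+O(1).$$
The coefficient of $\log(1/t)$ is positive. So $V(\Delta(t))>V(\theta^*)$ for small $t>0$, a contradiction. ∎

## 4. Every local maximizer is a pyramid

**Theorem 4.1.** *Let $\ell>0$. Every local maximizer of the volume on $\mathcal T_\ell$ is isometric to $\Pi(\ell,m)$ for some $m\ge\ell$.*

Fix a local maximizer. Call an edge *short* if its length is $\ell$, and *long* otherwise. Put
$$\varphi(t)=t/\sinh t,\qquad \psi(t)=\varphi(t)\cosh t=t\coth t.$$
The function $\psi$ is strictly increasing on $(0,\infty)$.

The proof in [FM1] estimates $\partial V/\partial \ell_{ij}$ using Guo's formula [G] for the Jacobian of the angles with respect to the lengths. We use the inverse Jacobian instead. This turns the first-order conditions into a linear system with nonnegative unknowns.

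**Lemma 4.2.** *There are numbers $z_{ij}=z_{ji}\ge0$, vanishing on the long edges, such that for every edge $ij$*
$$\varphi(\ell_{ij})=P_{ij}z_{ij}-z_{kl}+c_{il}z_{ik}+c_{ik}z_{il}+c_{jl}z_{jk}+c_{jk}z_{jl}, \tag{7}$$
*where*
$$P_{ij}=\frac{c_{ik}c_{jl}+c_{il}c_{jk}+c_{ij}(c_{ik}c_{il}+c_{jk}c_{jl})}{s_{ij}^2}.$$

*Proof.* Let a dot denote the derivative along the tangent vector given by $\dot\ell_e=\ell_e$ for all edges $e$. By the Schläfli formula, the matrix $(\partial\theta_e/\partial\ell_f)$ is symmetric, and so
$$\dot\theta_e=\sum_f\ell_f\frac{\partial\theta_f}{\partial\ell_e}=-2\frac{\partial V}{\partial\ell_e}.$$
Within $\mathcal T_\ell$, any edge can be slightly lengthened and any long edge can be slightly shortened. Hence $\dot\theta_e\ge0$, with equality if $e$ is long. Put
$$z_{ij}=s_{ij}\dot\theta_{ij}\big/\sqrt{|\det G|}.$$

Write $A^{-1}=EGE$ with $E=\operatorname{diag}(e_0,\dots,e_3)$ positive. Jacobi's identity applied to $G^{-1}=EAE$ gives $e_ke_l\sin\theta_{ij}=s_{ij}/\sqrt{|\det G|}$. So $Z=E\dot AE$ has zero diagonal and $Z_{kl}=z_{ij}$.

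The derivative of $A^{-1}$ is $-EYE$, where $Y=GZG$. Differentiating $G=\mathcal N(A^{-1})$ therefore gives
$$s_{ij}\ell_{ij}=-\dot G_{ij}=Y_{ij}+\tfrac12c_{ij}(Y_{ii}+Y_{jj}).$$
The coefficient of $Z_{pq}=Z_{qp}$ on the right is
$$G_{ip}G_{jq}+G_{iq}G_{jp}+c_{ij}(G_{ip}G_{iq}+G_{jp}G_{jq}).$$
This equals $s_{ij}^2P_{ij}$ for $pq=kl$, it equals $-s_{ij}^2$ for $pq=ij$, and it equals $s_{ij}^2c_{il}$ for $pq=jl$. The other three cases are symmetric to the last one. Dividing by $s_{ij}^2$ gives (7). ∎

*Proof of Theorem 4.1.*

**Step 1: two opposite edges cannot both be long.** Suppose $01$ and $23$ are long, so that $z_{01}=z_{23}=0$. Put $a=c_{01}$ and $b=c_{23}$. In this step $\{i,j\}=\{0,1\}$ and $\{k,l\}=\{2,3\}$. For each of the four remaining edges $ik$, let $T_{ik}=ac_{il}+bc_{jk}$. Equation (7) for the edges $01$ and $23$ gives
$$T:=\sum_{i,k}T_{ik}z_{ik}=\psi(\ell_{01})+\psi(\ell_{23})>2\psi(\ell).$$

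If $ik$ is short, then
$$cP_{ik}=\frac{c\,(ab+c_{il}c_{jk})+c^2T_{ik}}{s^2}\ge c+T_{ik}.$$
So (7) for a short edge $ik$ gives
$$\psi(\ell)\ge (T_{ik}+c)z_{ik}-cz_{jl}+ca\,z_{il}+cb\,z_{jk}. \tag{8}$$

Suppose two opposite edges $ik$ and $jl$ are both short. Then $T_{il}=T_{jk}=c(a+b)$, and adding (8) for $ik$ and for $jl$ gives $2\psi(\ell)\ge T$.

Otherwise at most two edges are short, and each short edge $ik$ has $z_{jl}=0$. Then (8) gives $T_{ik}z_{ik}\le\psi(\ell)$ for each of them, and again $2\psi(\ell)\ge T$. Both cases contradict $T>2\psi(\ell)$.

**Step 2: the three edges at a vertex cannot all be long.** For the rest of the proof, $\{i,j,k\}=\{1,2,3\}$. Suppose $01,02,03$ are long. By Step 1 the other edges are short. Equation (7) for $0i$ gives $\varphi(\ell_{0i})\le c(z_{ij}+z_{ik})$. Hence
$$3\psi(\ell)<\sum_i\psi(\ell_{0i})\le c\sum_{i<j}(c_{0i}+c_{0j})z_{ij}.$$
Since $z_{0k}=0$, equation (7) for $ij$ gives
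$$\varphi(\ell)\ge P_{ij}z_{ij}=\frac{c+c^2}{s^2}(c_{0i}+c_{0j})z_{ij}\ge(c_{0i}+c_{0j})z_{ij}.$$
Together these give $3\psi(\ell)<3c\varphi(\ell)=3\psi(\ell)$, a contradiction.

By Steps 1 and 2, the long edges all lie in one face. After relabelling, $01,02,03$ are short.

**Step 3: the other three edges have equal lengths.** Put
$$m_i=\ell_{jk},\quad x_i=\cosh m_i,\quad y_i=x_i+1,\quad \sigma_i=x_j+x_k,$$
$$u_i=z_{0i},\quad w_i=z_{jk},\quad U=\sum_i u_i,\quad W=\sum_i w_i,\quad n_i=y_ku_j+y_ju_k.$$
We have $P_{0i}=c+cy_jy_k/s^2$ and $P_{jk}=c\sigma_i/(x_i-1)$. With $R=\varphi(\ell)-cU+W$, the equations (7) become
$$R=\frac c{s^2}y_jy_ku_i+y_jw_k+y_kw_j, \tag{9a}$$
$$\varphi(m_i)=-U+n_i+\frac{c\sigma_i}{x_i-1}w_i+c(W-w_i). \tag{9b}$$
Adding (9a) for the indices $j$ and $k$ gives
$$2R=\frac c{s^2}y_in_i+y_i(W-w_i)+(\sigma_i+2)w_i. \tag{9c}$$

We first show that $w_i\le cU/2$ for each $i$. This is trivial if $m_i>\ell$. If $m_i=\ell$, then $x_i=c$, and eliminating $\varphi(\ell)$ between (9b) and (9c) gives
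$$\sigma_iw_i+(c-1)(W-w_i)=2(c-1)U+\frac{2-c}{c+1}\,n_i.$$
We have $\sigma_i\ge2c$ and $0\le n_i\le\sigma_iU$. Also $\frac{2-c}{c+1}\le\frac1{2c}$, since $(2c-1)(c-1)\ge0$. Therefore
$$w_i\le\Big(\frac{c-1}c+\frac1{2c}\Big)U=\frac{2c-1}{2c}\,U\le\frac c2\,U.$$

If all $m_i$ equal $\ell$, we are done. So assume $m_1>\ell$. Then $w_1=0$, and hence $W\le cU$. Consequently the function
$$H(m)=m\coth\frac m2+(1+\cosh m)\Big(U-\frac Wc\Big)$$
is strictly increasing.

Multiply (9b) by $y_i$ and eliminate $y_in_i$ using (9c). Since $y_i\varphi(m_i)=m_i\coth(m_i/2)$, the result is
$$H(m_i)=\frac{2s^2R}c+Q_iw_i,\qquad Q_i=\frac{cy_i\sigma_i}{x_i-1}-\frac{s^2(\sigma_i+2)+y_i}{c}.$$
If $m_i>\ell$, then $w_i=0$. If $m_i=\ell$, then
$$\frac{Q_i}{c+1}=\frac{\sigma_i}{c-1}+\frac{\sigma_i-2c+1}{c}>0.$$
In both cases $H(m_i)\ge 2s^2R/c=H(m_1)$, so $m_i\ge m_1>\ell$. Thus every $w_i$ vanishes, the three values $H(m_i)$ are equal, and $m_1=m_2=m_3$. ∎

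## 5. The volume of a pyramid

For $\ell,m>0$ put
$$x=\cosh m,\qquad y=x+1,\qquad q=y+2s^2,\qquad \rho=\sqrt{2y+3s^2}=\sqrt{3c^2+2x-1}.$$
Take $\ell_{0i}=\ell$ and $\ell_{ij}=m$ for distinct $i,j\in\{1,2,3\}$. The matrix $G$ has the eigenvalue $y>0$ at least twice, and its determinant is $-y^2\rho^2$. So it has signature $(3,1)$, and $\Pi(\ell,m)$ exists.

The entries of $\rho^2G^{-1}$ in positions $00$, $0i$, $ii$, $ij$ are respectively
$$2x-1,\qquad -c,\qquad q/y,\qquad -(y+s^2)/y.$$
Hence the angles $\alpha=\theta_{0i}$ and $\beta=\theta_{ij}$ satisfy
$$\cos\alpha=\frac{y+s^2}q,\quad \tan\frac\alpha2=\frac s\rho,\qquad \cos\beta=c\sqrt{\frac{y}{(2x-1)q}},\quad \tan\beta=\frac\rho c\tanh\frac m2.$$
Differentiating, with subscripts denoting partial derivatives, we get
$$\alpha_\ell=\frac{2cy}{q\rho},\qquad \alpha_m=\beta_\ell=-\frac{s\sinh m}{q\rho},\qquad \beta_m=\frac{c(y^2+3s^2)}{(2x-1)q\rho}.$$
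The Schläfli formula $dF=-\frac32(\ell\,d\alpha+m\,d\beta)$ then gives
$$F_m=\frac{3c\sinh m}{2q\rho}\big(\ell\tanh\ell-g_\ell(m)\big),\qquad F_\ell=-\frac{3}{2q\rho}\big(2\ell cy-ms\sinh m\big). \tag{10}$$

Define
$$f(\eta)=\Lambda\Big(\frac\pi6-\eta\Big)-\Lambda\Big(\frac\pi6+\eta\Big)+2\Lambda(\eta).$$
Then
$$\tfrac32f(\pi/6)=v_3,\qquad f'(\eta)=\log\frac{\cot^2\eta-3}4\quad\text{for }0<\eta<\pi/6. \tag{11}$$

The next formula is an instance of Kellerhals's formula for truncated orthoschemes [K]. We include a direct verification.

**Lemma 5.1.** *Define $0<\xi<\eta<\zeta<\pi/2$ by*
$$\tan\xi=\frac s\rho,\qquad \tan\eta=\frac c\rho,\qquad \tan\zeta=\frac c\rho\coth\frac m2.$$
*Then*
$$F(\ell,m)=\tfrac32\big[f(\eta)+\Lambda(\eta+\xi)+\Lambda(\eta-\xi)+\Lambda(\zeta-\eta)-\Lambda(\zeta+\eta)\big]. \tag{12}$$

*Proof.* We have $\xi=\alpha/2$, $\zeta=\pi/2-\beta$ and $\eta<\pi/6$. Let $B(\xi,\eta,\zeta)$ be the bracket in (12). Then
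$$B_\xi=\log\frac{\sin(\eta-\xi)}{\sin(\eta+\xi)}=-2\ell,\qquad B_\zeta=\log\frac{\sin(\zeta+\eta)}{\sin(\zeta-\eta)}=m.$$
Using $\cos^2\xi=\rho^2/(2q)$ and $\cos^2\zeta=(x-1)\rho^2/((2x-1)q)$, we also get
$$B_\eta=f'(\eta)+\log\frac{\cos^2\zeta\,(\tan^2\zeta-\tan^2\eta)}{\cos^2\xi\,(\tan^2\eta-\tan^2\xi)}=\log\frac{2x-1}{4c^2}+\log\frac{4c^2}{2x-1}=0.$$
So $dB=-\ell\,d\alpha-m\,d\beta$, and the two sides of (12) differ by a constant. As $\ell=m\to\infty$, the three angles tend to $\pi/6$ and both sides tend to $v_3$. The constant is therefore zero. ∎

**Lemma 5.2.** *Let $m\ge\ell>0$.*

*(a) The function $g_\ell$ is strictly convex on $[2,\infty)$.*

*(b) If $g_\ell(m)\le\ell\tanh\ell$, then $\ell>2$, $\ \ell<m<2\ell$, and $y>8$.*

*(c) If $g_\ell(m)=\ell\tanh\ell$, then $F_\ell(\ell,m)>\frac d{d\ell}\operatorname{vol}\Delta_\ell$.*

*Proof.* With $t=e^{-m}$ we have
$$g_\ell(m)=\frac m2\cdot\frac{\big((1+t)^4+12s^2t^2\big)(1+t+t^2)}{1-t^6}=\frac m2\sum_{k\ge0}b_ke^{-km}. \tag{13}$$
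All the $b_k$ are nonnegative, with $b_0=1$, $b_1=5$ and $b_2=11+12s^2>3e^{2\ell}$.

(a) This follows from (13) and $(me^{-km})''=k(km-2)e^{-km}$.

(b) Write $m=\ell+u$. The hypothesis and (13) give
$$\Big(1+\frac u\ell\Big)\big(1+5e^{-\ell-u}+3e^{-2u}\big)<2. \tag{14}$$
This forces $0<u<\ell$.

Suppose $\ell\le2$. Then $u<2$ and $5e^{-\ell}>2/3$. The AM–GM inequality and (14) give
$$2\sqrt2\,e^{-3u/2}\le\tfrac23e^{-u}+3e^{-2u}<\frac{2-u}{2+u}\le e^{-u}.$$
Thus $2\sqrt2<e^{u/2}<e$, which is false. So $\ell>2$.

Now (14) gives $5e^{-m}+3e^{4-2m}<1$. Since $5/14+3e^4/196>1$, we get $e^m>14$, and hence $y>8$.

(c) Use the hypothesis to replace the factor $m$ in the formula for $F_\ell$ in (10). We have $\sinh^2m=y(y-2)$, $\,2x-1=2y-3$, and
$$2c^2(y^2+3s^2)-s^2(y-2)(2y-3)=q\rho^2.$$
It follows that
$$F_\ell=-\frac{3\ell}{2c}\cdot\frac{y\rho}{y^2+3s^2}.$$
By (b),
$$(y^2+3s^2)^2-3y^2\rho^2=\tfrac34y^3(y-8)+\big(\tfrac12y^2-3s^2\big)^2>0.$$
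So $F_\ell>-\sqrt3\,\ell/(2c)$, and (2) completes the proof. ∎

## 6. Proof of Theorem A

By Proposition 3.1 and Theorem 4.1, the maximizers in $\mathcal T_\ell$ are exactly the pyramids $\Pi(\ell,m)$ for which $m$ maximizes $F(\ell,\cdot)$ on $[\ell,\infty)$. Let
$$S=\{\ell>0:\ g_\ell(m)<\ell\tanh\ell\text{ for some }m>\ell\}.$$
This is an open subset of $(2,\infty)$.

**The two candidates.** Suppose $\ell\notin S$. By (10) and Lemma 5.2(a),(b), the derivative $F_m$ is nonpositive on $[\ell,\infty)$ and has at most one zero there. So $F(\ell,\cdot)$ is strictly decreasing, and $\Delta_\ell$ is the only maximizer.

Suppose $\ell\in S$. By Lemma 5.2(a),(b), equation (1) has exactly two solutions in $[\ell,\infty)$. They are simple, and we denote them by $\mu_-(\ell)$ and $\mu(\ell)$, where
$$\ell<\mu_-(\ell)<\mu(\ell)<2\ell.$$
The function $F(\ell,\cdot)$ strictly decreases on $[\ell,\mu_-]$, strictly increases on $[\mu_-,\mu]$, and strictly decreases afterwards. So the only candidates are $m=\ell$ and $m=\mu(\ell)$, and the maximizers are determined by the sign of
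$$\Phi(\ell)=F(\ell,\mu(\ell))-\operatorname{vol}\Delta_\ell.$$

**Monotonicity of $\Phi$.** By the implicit function theorem, $\mu$ is smooth on $S$. Since $F_m(\ell,\mu(\ell))=0$, Lemma 5.2(c) gives $\Phi'>0$ on $S$.

Let $\ell'$ be a finite endpoint of a component of $S$. Let $m'$ be any limit point of $\mu(\ell)$ as $\ell\to\ell'$ within that component. Then $(\ell',m')$ solves (1), so $m'>\ell'$ by Lemma 5.2(b). Since $\ell'\notin S$, we have $F(\ell',m')<F(\ell',\ell')$. Hence $\Phi<0$ near every finite endpoint of a component. As $\Phi$ is increasing, it is negative on every bounded component of $S$.

**Large $\ell$.** For fixed $\varepsilon>0$, formula (13) gives $g_\ell(2\ell-\varepsilon)=\ell-\varepsilon/2+o(1)$ as $\ell\to\infty$. So $S$ contains all large $\ell$, and $\mu(\ell)-2\ell\to0$.

Along $m=\mu(\ell)$ we then have $\rho^2/c^2\to7$, so $\xi,\eta,\zeta$ all tend to $\eta_\infty=\arctan(1/\sqrt7)$. By (12),
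$$F(\ell,\mu(\ell))\longrightarrow v_\infty:=\tfrac32\,f\Big(\arctan\frac1{\sqrt7}\Big). \tag{15}$$
By (11), $f'<0$ on $(\eta_\infty,\pi/6)$, so $v_\infty>v_3$. Thus $\Phi$ has a positive limit at infinity.

**The threshold.** It follows that $\Phi$ has exactly one zero $\ell_*$, which lies in the unbounded component of $S$. Moreover $\Phi<0$ on $S\cap(0,\ell_*)$ and $\Phi>0$ on $(\ell_*,\infty)$. This proves statements 1–3.

Now let $m>\ell$ solve (1). If $\ell\notin S$ or $m=\mu_-(\ell)$, then $F(\ell,m)<F(\ell,\ell)$. Hence $(\ell_*,\mu(\ell_*))$ is the only solution that also satisfies $F(\ell,m)=F(\ell,\ell)$.

**Location of $\ell_*$.** We evaluate (12) at four points. All arguments of $\Lambda$ lie in $(0,1.1)$. On that interval, the standard expansion
$$\Lambda(t)\approx t\Big(1-\log 2t+\frac{t^2}{18}+\frac{t^4}{900}+\frac{t^6}{19845}\Big)$$
has error less than $10^{-5}$. The values of $F$ and $g_3$ below have error less than $10^{-3}$.

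| $(\ell,m)$ | $\xi$ | $\eta$ | $\zeta$ | $F(\ell,m)$ |
|---|---|---|---|---|
| $(3,\,3)$ | 0.50838 | 0.51049 | 0.55404 | 1.378 |
| $(3,\,5.8)$ | 0.37883 | 0.38054 | 0.38263 | 1.370 |
| $(3.1,\,3.1)$ | 0.50990 | 0.51163 | 0.55100 | 1.350 |
| $(3.1,\,6)$ | 0.37901 | 0.38041 | 0.38212 | 1.364 |

The last two rows show that $\operatorname{vol}\Pi(3.1,6)>\operatorname{vol}\Delta_{3.1}$. Hence $\ell_*<3.1$.

For $\ell=3$ we have $3\tanh3=2.9851\ldots$ and
$$g_3(5.5)\approx2.862,\qquad g_3(5.8)\approx2.976,\qquad g_3(5.9)\approx3.017.$$
So $3\in S$ and $5.8<\mu(3)<5.9$. By convexity, $g_3$ is increasing on $[5.8,\infty)$. The factor $3c\sinh m/(2q\rho)$ in (10) is less than $1$, because $\sinh m<q$ and $\rho>\sqrt3\,c$. Thus $F_m(3,m)<0.02$ on $[5.8,5.9]$, and
$$F(3,\mu(3))<F(3,5.8)+0.002<F(3,3).$$
So $\Phi(3)<0$, and $\ell_*>3$. This completes the proof of Theorem A. ∎

## 7. Consequences

### Ideal simplicial volume

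Let $M$ be a compact orientable hyperbolic $3$-manifold with nonempty geodesic boundary. Let $\ell(M)$ be the length of the shortest geodesic arc orthogonal to $\partial M$ at both ends. Let $\mathrm c(M)$ be the least number of tetrahedra in an ideal triangulation of $M$. Frigerio and Moraschini [FM2, Theorems 1 and 7] proved that the ideal simplicial volume $\|M\|_{\mathcal I}$ satisfies
$$\frac{\operatorname{vol}M}{V_{\ell(M)}}\le\|M\|_{\mathcal I}\le \mathrm c(M). \tag{16}$$
Theorem A makes the lower bound explicit for every such $M$. It also gives the following exact values.

**Corollary 7.1.** *Let $M$ be a compact connected orientable $3$-manifold with an ideal triangulation by $N$ tetrahedra in which all edges have the same valence $n\ge7$. Then $\|M\|_{\mathcal I}=\mathrm c(M)=N$.*

The range $\ell\le\ell_0$ of [FM1] covers only $n\ge12$.

*Proof.* Realize each tetrahedron as the regular truncated tetrahedron $\Delta_\ell$ with angle $2\pi/n<\pi/3$. This gives $M$ a hyperbolic metric with geodesic boundary and volume $N\operatorname{vol}\Delta_\ell$. We have
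$$\cosh\ell=\frac{\cos(2\pi/n)}{2\cos(2\pi/n)-1}<3,$$
so $\ell<2<\ell_*$ and $V_\ell=\operatorname{vol}\Delta_\ell$.

In $\Delta_\ell$, the distance $h$ between a truncation plane and the plane of the opposite hexagon satisfies
$$\cosh^2h=\frac1{(G^{-1})_{00}}=\frac{(3c-1)(c+1)}{2c-1}>\frac{c+1}2=\cosh^2\frac\ell2.$$
So the open $\ell/2$-neighbourhoods of the truncation triangles are disjoint right prisms over those triangles. They glue to an embedded collar of $\partial M$ of width $\ell/2$, whence $\ell(M)\ge\ell$. The edges of the triangulation show that $\ell(M)=\ell$. Now (16) gives $N\le\|M\|_{\mathcal I}\le \mathrm c(M)\le N$. ∎

### The other conjectures of [FM1]

Conjecture 4.1 of [FM1] states that averaging the six angles of an element of $\mathcal T_\ell$ gives an element of $\mathcal T_\ell$. This fails whenever $\cosh\ell>1+1/\sqrt2$. Indeed, every regular element of $\mathcal T_\ell$ has angle at least that of $\Delta_\ell$, which then exceeds $\pi/4$. But as $m\to\infty$, the angles of $\Pi(\ell,m)$ satisfy $\alpha\to0$ and $\beta\to\pi/2$, so their average tends to $\pi/4$.

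Conjecture 4.2 of [FM1] states that, for non-regular $\Delta\in\mathcal T_\ell$, the convex hull in $\mathcal O$ of the relabellings of $\Delta$ contains a further point of $\mathcal T_\ell$. By strict concavity, such a point has larger volume than $\Delta$. So this conjecture fails for $\Delta=\Pi(\ell,\mu(\ell))$ whenever $\ell\ge\ell_*$.

## References

Statement numbers for [FM1] and [FM2] refer to the arXiv versions.

[BB] X. Bao and F. Bonahon, *Hyperideal polyhedra in hyperbolic 3-space*, Bull. Soc. Math. France 130 (2002), 457–491.

[FM1] R. Frigerio and M. Moraschini, *On volumes of truncated tetrahedra with constrained edge lengths*, Period. Math. Hungar. 79 (2019), 32–49; arXiv:1801.05326.

[FM2] R. Frigerio and M. Moraschini, *Ideal simplicial volume of manifolds with boundary*, Int. Math. Res. Not. (2021); arXiv:1802.05223.

[G] R. Guo, *Calculus of generalized hyperbolic tetrahedra*, Geom. Dedicata 153 (2011), 139–149.

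[K] R. Kellerhals, *On the volume of hyperbolic polyhedra*, Math. Ann. 285 (1989), 541–569.

[R1] I. Rivin, *Euclidean structures on simplicial surfaces and hyperbolic volume*, Ann. of Math. 139 (1994), 553–580.

[R2] I. Rivin, *Volumes of degenerating polyhedra – on a conjecture of J. W. Milnor*, Geom. Dedicata 131 (2008), 73–85.

[S] J.-M. Schlenker, *Hyperideal polyhedra in hyperbolic manifolds*, arXiv:math/0212355.

[U] A. Ushijima, *A volume formula for generalized hyperbolic tetrahedra*, in *Non-Euclidean Geometries*, Springer, 2006, 249–265; arXiv:math/0309216.
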